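\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{Ohba's Bound On-line: A threshold at $2k$ vertices for painting
$k$-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{step}{Step}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pa}{\chi_P}
\def\CL#1{\left\lceil{#1}\right\rceil}
\def\FL#1{\left\lfloor{#1}\right\rfloor}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $\pa(G)$ denote the paint number (on-line choice number) of a graph $G$.
Huang, Wong, and Zhu conjectured that $\pa(G)=k$ when $G$ is $k$-chromatic and
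has $n\le 2k$ vertices.  We show that for complete $k$-partite graphs this
condition is essentially necessary: $\pa(G)=k$ implies $n\le 2k+\alpha(G)-2$,
whatever the sizes of the parts.  Conversely, $n\le(2-o(1))k$ is sufficient when
the part sizes $m_1\ge\dots\ge m_k$ satisfy $\max_i i(m_i-1)=o(k)$.  For such
graphs the conjectured constant $2$ is therefore the exact threshold.  Past the
threshold, we bound $\pa(G)-k$ from both sides by the number of large parts that
must be shrunk to bring the order down to about $2k$.
\end{abstract}

\section{Introduction}

The \emph{choice number} $\ch(G)$ of a graph $G$ is the least $t$ such that $G$
can be properly colored from any assignment of lists of $t$ colors to its
vertices~\cite{ERT,Vizing}.  It can be much larger than the chromatic number
$\chi(G)$, but not when $G$ has few vertices.  Noel, Reed, and Wu~\cite{NRW}
proved the conjecture of Ohba~\cite{Ohba} that $\ch(G)=\chi(G)$ if
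$|V(G)|\le2\chi(G)+1$, and their theorem has the following extension.

\begin{thm}[Noel, West, Wu, and Zhu~\cite{NWWZ}]\label{NWWZ}
If $G$ has $n$ vertices and chromatic number $k$, then
$\ch(G)\le\max\left\{k,\CL{\frac{n+k-1}3}\right\}$.
\end{thm}

We study what happens when the lists are revealed one color at a time, in the
game of Schauz~\cite{Schauz} and Zhu~\cite{Zhu}.  Each vertex starts with $t$
tokens.  In each round, \emph{Lister} marks a nonempty set of uncolored
vertices, and each marked vertex loses a token.  \emph{Painter} then gives a new
color to a stable set of marked vertices, possibly empty.  Lister wins if some
round ends with an uncolored vertex that has no tokens; otherwise Painter colors
all of $G$ and wins.  The graph is \emph{$t$-paintable} if Painter has a winning
strategy, and the least such $t$ is the \emph{paint number} $\pa(G)$.  Always
$\chi(G)\le\ch(G)\le\pa(G)\le|V(G)|$.

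We write $K_{1*k_1,2*k_2,\dots}$ for the complete multipartite graph having
$k_i$ parts of size $i$, and $\alpha(G)$ for the independence number of $G$.
Since $K_{2*(k-1),3*1}$ is not $k$-paintable when $k\ge3$~\cite{KKLZ}, the
on-line form of Ohba's Conjecture allows one vertex fewer.

\begin{conj}[Huang, Wong, and Zhu~\cite{HWZ}]\label{HWZ}
If $|V(G)|\le2\chi(G)$, then $\pa(G)=\chi(G)$.
\end{conj}

For $k$-chromatic graphs with $n$ vertices, Kozik, Micek, and Zhu~\cite{KMZ}
proved Conjecture~\ref{HWZ} when $\alpha(G)\le3$ and when $n\le k+\sqrt k$.  The
latter range was extended to $n\le k+2\sqrt{k-1}$ in~\cite{CLMPTW}.  Chang,
Chen, Guo, and Huang~\cite{CCGH} showed that $K_{1*k_1,2*k_2,\dots}$ is
$k$-paintable if $k_1\ge\sum_{m\ge2}\binom{m-1}2k_m$.  That condition asks for
quadratically many singleton parts to offset a part of size $m$, while the
conjecture asks for only $m-2$.

Off-line, Ohba's bound is forced by special examples, and many larger complete
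$k$-partite graphs have choice number $k$.  Our first result shows that on-line
it is forced for every choice of part sizes.  To state it, consider a partition
of $n$ vertices into classes of sizes $m_1\ge\dots\ge m_k\ge1$.  For an integer
$y\ge0$, let
\[n_y=k+\sum_{i>y}(m_i-1).\]
This is the number of vertices left after shrinking each of the $y$ largest
classes to a single vertex.  In particular, $n_0=n$.

\begin{thm}\label{lower}
If a complete $k$-partite graph $G$ is $(k+y)$-paintable, then
$n_{y+1}\le2k+y-1$.  In particular, if $\pa(G)=k$, then
$|V(G)|\le2k+\alpha(G)-2$.
\end{thm}

The analogous statement for the choice number is false, since
$\ch(K_{2*(k-2),3*2})=k$ for $k\ge3$~\cite{GM}.  When all parts have size at
most $3$, we have $n_{y+1}\ge n-2(y+1)$.  Hence the upper bound of
Theorem~\ref{NWWZ} is a \emph{lower} bound on the paint number.

\begin{cor}\label{three}
If $G$ is a complete $k$-partite graph with $n$ vertices and $\alpha(G)\le3$,
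then
\[\ch(G)\le\max\left\{k,\CL{\frac{n+k-1}3}\right\}\le\pa(G).\]
\end{cor}

Our main result is a converse to Theorem~\ref{lower}.  The case of most interest
is $y=0$.

\begin{thm}\label{main}
Let $G$ be an $n$-vertex graph having a proper coloring with classes of sizes
$m_1\ge\dots\ge m_k\ge1$.  Let $y$ be a nonnegative integer, and let
$0<\rho\le1$.  If
\[n_y\le\left(2-500\sqrt\rho\,\ln\frac2\rho\right)k
\qquad\text{and}\qquad i(m_i-1)\le\rho k\ \text{ for all }i>y,\]
then
\[\pa(G)\le k+\frac{n}{\rho^2k}\,y.\]
\end{thm}

Call $\max_i i(m_i-1)/k$ the \emph{concentration} of the coloring.  It is small
when, for every $m\ge2$, the classes with sizes between $m$ and $2m$ together
contain few vertices in comparison with $k$.  For such colorings the two
theorems meet.

\begin{cor}\label{threshold}
For each $\varepsilon>0$ there exists $\rho>0$ such that the following hold for
every complete $k$-partite graph $G$ with $n$ vertices and concentration at most
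$\rho$.\\
(a) If $n\le(2-\varepsilon)k$, then $\pa(G)=k$.\\
(b) If $n\ge(2+\varepsilon)k$, then $\pa(G)>k$.
\end{cor}

The theorems also describe the paint number past the threshold.  For
$\theta\ge1$, let $y(\theta)$ be the least $y$ such that $n_y\le\theta k$.

\begin{cor}\label{excess}
For $0<\varepsilon<1$, there exist $\rho>0$ and $C$ such that every complete
$k$-partite graph $G$ with $n$ vertices and concentration at most $\rho$
satisfies
\[\varepsilon\bigl(y(2+\varepsilon)-1\bigr)\le\pa(G)-k\le
C\,\frac nk\,y(2-\varepsilon).\]
With no hypothesis on the concentration, the same bounds hold after replacing
$y(2-\varepsilon)$ with $y(1+c)$, where $c$ and $C$ are positive absolute
constants.
\end{cor}

The last statement includes the weak form of Conjecture~\ref{HWZ} proposed
in~\cite{KMZ}, that $n\le(1+c)k$ suffices for some $c>0$.  We make no effort to
obtain a good value of $c$.  The next example illustrates the sharp case.

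\begin{const}\label{zipf}
Fix $\beta>0$, and let $G$ be the complete $k$-partite graph with
$m_i=1+\FL{\frac{\beta k}{i\ln k}}$.  Its concentration is at most
$\beta/\ln k$, and $n=(1+\beta+o(1))k$.  If $0<\gamma<1$ and
$y=k^{\gamma+o(1)}$, then $n_y=(1+\beta(1-\gamma)+o(1))k$.  By
Theorems~\ref{lower} and~\ref{main}, for large $k$ we have $\pa(G)=k$ when
$\beta<1$, and $\pa(G)=k+k^{1-1/\beta+o(1)}$ when $\beta>1$.
\end{const}

These results do not settle Conjecture~\ref{HWZ}.  Theorem~\ref{main} approaches
the constant $2$ only as the concentration tends to $0$, and near $n=2k$ this
excludes graphs whose non-singleton parts all have the same size.  Also, we do
not know whether the second inequality in Corollary~\ref{three} is close to
sharp for large graphs.  It holds with equality for $K_{3*k}$ when
$k\le6$~\cite{Brad,KMZ}.  The following problem contains a question
from~\cite{KMZ} about $K_{3*k}$.

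\begin{prob}
Is $\pa(G)\le\max\left\{k,\CL{\frac{n+k-1}3}\right\}+O(1)$ for all complete
$k$-partite graphs $G$ with $n$ vertices and $\alpha(G)\le3$?
\end{prob}

We prove Theorem~\ref{lower} in Section~\ref{lister}.  The proof of
Theorem~\ref{main} builds on two known ideas.  The first is from~\cite{KMZ}:
when Painter colors a singleton, she makes progress on every part in which
Lister left a vertex unmarked.  The second is the greedy use of exponential
weights, applied to chip games by Aslam and Dhagat~\cite{AD}; see~\cite{DGK} for
the connection with painting.  The usual greedy argument controls only the total
weight of all the parts.  To reach the constant $2$, we must instead keep the
weight of every individual part from growing by more than a factor $1+o(1)$.

\begin{step}\label{S1}
Give each non-singleton class a ``load'' such that Painter survives while all
loads are less than $1$, and no load need increase when Lister marks a
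singleton.
\end{step}

\begin{step}\label{S2}
Keep every load less than $1$ in the remaining rounds.
\end{step}

Step~\ref{S1} is done in Section~\ref{outline}.  In Section~\ref{greed} we
complete Step~\ref{S2} using a potential function with a steep barrier; it is
here that small concentration is needed.  The loads depend on parameters that we
call rates, which we choose in Section~\ref{rates}.

\section{A Strategy for Lister}\label{lister}

In this section, $G$ is a complete $k$-partite graph, and every vertex has $t$
tokens, where $t=k+y$.  Painter \emph{serves} a part in a round if she colors at
least one of its vertices in that round.  She serves at most one part in each
round.

\begin{const}\label{plan}
Lister picks one vertex in each part as its \emph{anchor}; the other vertices
are \emph{followers}.  In the \emph{opening round}, he marks all followers.  He
then plays stages $1,\dots,t$.  Each stage has a \emph{long round}, followed in
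all but the last stage by a \emph{short round}.  A part is \emph{fresh} until it
is served in a long round.

At the start of a stage, Lister chooses one uncolored follower in each fresh
part that has one, and calls it the \emph{spare} of that part.  In the long
round, he marks all uncolored vertices except the spares.  In the short round,
he marks the spares of the parts that are still fresh.  He skips any round in
which the prescribed set is empty.
\end{const}

\begin{lem}\label{marks}
At the start of stage $j$, every uncolored vertex has been marked at least $j-1$
times, and every uncolored follower in a fresh part has been marked at least $j$
times.
\end{lem}

\begin{proof}
The opening round gives the claim for $j=1$.  During stage $j$ with $j<t$, every
uncolored vertex is marked, except possibly the spare of a part that ceases to
be fresh in that stage.  Such a spare already had $j$ marks, which is all that
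is now required of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that Painter wins against Construction~\ref{plan}.  By
Lemma~\ref{marks}, no fresh part has an uncolored follower at the start of stage
$t$.  Hence the last long round marks all uncolored vertices.  Each of them then
has $t$ marks, so all of $G$ is colored by the end of that round.

Anchors are marked only in long rounds, so every part is served in some long
round.  There are at most $k+y$ long rounds, so at most $y$ parts are served in
more than one.  At most one part is served in the opening round.  Call these
parts \emph{exceptional}; there are at most $y+1$ of them.

Let $A$ be a part that is not exceptional, and let $j$ be the stage whose long
round serves $A$.  If $A$ had a spare in stage $j$, then that vertex would be
uncolored after this long round and would be marked afterwards only in long
rounds.  It would never be colored.  Hence all followers in $A$ were colored
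before stage $j$, necessarily in short rounds.

A short round colors at most one vertex, and there are at most $t-1$ short
rounds.  Summing over the parts that are not exceptional yields
\[n_{y+1}-k\le\sum_A(|A|-1)\le k+y-1.\]
For $y=0$, use $n_1=|V(G)|-\alpha(G)+1$.
\end{proof}

\section{A Sufficient Condition for Painting}\label{outline}

Henceforth $G$ has a proper $k$-coloring with $s$ singleton classes, where
$s\ge1$, and $r$ other classes $V_1,\dots,V_r$, where $|V_i|=m_i$.  We call
$V_1,\dots,V_r$ the \emph{large classes}.  Every vertex starts with $k+Y$
tokens, where $Y$ is a nonnegative integer.

\begin{defn}\label{good}
Fix $\kappa$ with $0<\kappa\le e^{-10}$.  Let $a=\CL{\ln(1/\kappa)}$ and
$\delta=a\sqrt\kappa$, so that $a\ge10$ and $\delta<1/10$.  Positive numbers
$\lambda_1,\dots,\lambda_r$ are \emph{good rates} if the following hold.

\smallskip
(R1) $\lambda_i\le\kappa/i$ for $1\le i\le r$.

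(R2) $\sum_{i=1}^r\lambda_i\le1-4\delta$.

(R3) $m_i(1+\lambda_i)^{-Y}\le(1-\delta)\lambda_is$ for $1\le i\le r$.
\end{defn}

Informally, $\lambda_i$ is the share owed to $V_i$ of the rounds in which no
singleton is marked.  This section and the next prove the following statement.

\begin{prop}\label{suff}
If good rates exist, then $G$ is $(k+Y)$-paintable.
\end{prop}

Fix good rates.  Painter regards each large class as either \emph{active} or
\emph{retired}.  All are active at the start.  A retired class may still have
uncolored vertices.

\begin{defn}\label{load}
At a given time, let $\sigma$ be the number of uncolored singletons, and let $R$
be $\sigma$ plus the number of active classes.  The \emph{height} $h(v)$ of an
uncolored vertex $v$ is $R$ minus the number of tokens on $v$.  For an integer
$h$, let
\[\psi_i(h)=\begin{cases}(1+\lambda_i)^h&\text{if }h\le0,\\
1+\lambda_ih&\text{if }h\ge0.\end{cases}\]
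Let $W_i$ be the sum of $\psi_i(h(v))$ over the uncolored vertices $v$ in $V_i$.
The \emph{load} of $V_i$ is
\[z_i=\begin{cases}W_i/(\lambda_i\sigma)&\text{if $V_i$ is active},\\
W_i&\text{if $V_i$ is retired}.\end{cases}\]
For $z\in[0,1)^r$, let
\[\Phi(z)=\sum_{i=1}^r\lambda_i\left(\frac{\delta}{1-z_i}\right)^a.\]
\end{defn}

The function $\Phi$ is increasing in each coordinate.  Each $\psi_i$ is positive
and increasing, with
\begin{equation}\label{diff}
\psi_i(h)-\psi_i(h-1)=\lambda_i\min\{\psi_i(h-1),1\}.
\end{equation}
Painter will maintain three properties between rounds.

\smallskip
(P1) Every uncolored singleton has height at most $0$.

(P2) If some class is active, then $\sigma\ge1$.

(P3) Every load is less than $1$, and $\Phi(z)\le1$.

\begin{lem}\label{safe}
Properties (P1)--(P3) hold at the start.  Whenever they hold, every uncolored
vertex has a token.
\end{lem}

\begin{proof}
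Initially $R=k$ and $\sigma=s$, and all heights equal $-Y$.  By (R3), each load
is at most $1-\delta$.  Hence $\Phi(z)\le\sum\lambda_i\le1$, by (R2).

For the second statement we need $h(v)<R$ for each uncolored $v$.  If $v$ is a
singleton, then $h(v)\le0<\sigma\le R$.  If $v$ lies in a retired class $V_i$,
then $\psi_i(h(v))\le z_i<1$, so $h(v)<0\le R$.  Finally, let $v$ lie in an
active class $V_i$.  If $h(v)\le0$, then $h(v)<\sigma$ by (P2).  Otherwise
$\lambda_ih(v)<W_i<\lambda_i\sigma$.  In both cases, $h(v)<\sigma\le R$.
\end{proof}

The game is finite, so it remains to show that Painter can restore (P1)--(P3)
after each move by Lister.  Suppose that they hold and that Lister marks the set
$U$.  Heights, loads, and $\sigma$ will refer to the position before this move.
Let $O_i$ be the set of uncolored vertices in $V_i-U$.  Say that $V_i$ is
\emph{ripe} if it is active and
\[\sum_{v\in O_i}\psi_i(h(v)-1)\le z_i.\]

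\begin{lem}\label{easy}
If some class is ripe or $U$ contains a singleton, then Painter can restore
(P1)--(P3).
\end{lem}

\begin{proof}
In each of the two cases below, $R$ decreases by $1$.  Hence marked vertices
keep their heights, and the heights of unmarked vertices decrease by $1$.  In
particular, (P1) is preserved and no $W_i$ increases.  It suffices to show that
(P2) is preserved and that no load increases.

\smallskip
\noindent\emph{Case 1: Some class $V_j$ is ripe.}
Painter colors $U\cap V_j$ and retires $V_j$.  The new load of $V_j$ is
$\sum_{v\in O_j}\psi_j(h(v)-1)$, which is at most $z_j$.  Since $\sigma$ is
unchanged, (P2) holds and no other load increases.

\smallskip
\noindent\emph{Case 2: No class is ripe, and $U$ contains a singleton.}
Painter colors one marked singleton.  The loads of retired classes do not
increase.  Let $V_i$ be active.  Since $V_i$ is not ripe and $z_i<1$,
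\[\sum_{v\in O_i}\min\{\psi_i(h(v)-1),1\}>z_i.\]
By~\eqref{diff}, the new value $W_i'$ of $W_i$ satisfies
\[0\le W_i'<W_i-\lambda_iz_i=\lambda_iz_i(\sigma-1).\]
This forces $\sigma-1\ge1$, which gives (P2).  It also shows that the new load
of $V_i$ is less than $z_i$.
\end{proof}

\section{Greedy Rounds}\label{greed}

In a round with no marked singleton, Painter can reduce one load, but the others
may grow.  She will essentially choose the class that reduces $\Phi$ the most.
To first order, the increase caused by $V_i$ is $\lambda_i$ times the reduction
available from $V_i$, so (R2) makes the total increase affordable.  The
higher-order terms matter only for classes whose contribution to $\Phi$ is
comparable to the best available reduction.  We use (R1) to show that these
classes have small total rate.

\begin{lem}\label{balance}
Let $z\in[0,1)^r$ satisfy $\Phi(z)\le1$, where $r\ge1$, and let
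$0\le w_i\le z_i$ for $1\le i\le r$.  For some index $j$, the vector $z'$
defined by
\[z_j'=z_j-w_j\qquad\text{and}\qquad z_i'=z_i+\lambda_iw_i\quad(i\ne j)\]
lies in $[0,1)^r$ and satisfies $\Phi(z')\le\Phi(z)$.
\end{lem}

\begin{proof}
Let $b=1-1/a$.  Since $a\ge\ln(1/\kappa)$, we have $\kappa^b\le e\kappa$.  Put
\[u_i=1-z_i,\qquad f_i=\lambda_i\left(\frac\delta{u_i}\right)^a,\qquad
x_i=\frac{w_i}{u_i},\qquad p_i=a\lambda_ix_i,\qquad
g_i=\frac{ax_i}{1+ax_i}\,f_i.\]
Thus $\sum f_i=\Phi(z)\le1$.  Choose $j$ to maximize $g_j$, and let $g=g_j$.  If
$g=0$, then $z'=z$, so we may assume $g>0$.

Since $x_i\le1/u_i$ and $a/\delta=\kappa^{-1/2}$,
\begin{equation}\label{pi}
p_i\le\frac{a\lambda_i}{u_i}=\kappa^{-1/2}\lambda_i^{\,b}f_i^{1/a}.
\end{equation}
With $\lambda_i\le\kappa$ and $f_i\le1$, this yields
$p_i\le e\sqrt\kappa\le0.3\delta$.  For $i\ne j$ we have
$1-z_i'=u_i(1-\lambda_ix_i)>0$, and $1-z_j'=u_j(1+x_j)>0$.  Hence
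$z'\in[0,1)^r$.  Bernoulli's inequality gives $(1-\lambda_ix_i)^a\ge1-p_i$ and
$(1+x_j)^a\ge1+ax_j$, so
\begin{equation}\label{change}
\Phi(z')-\Phi(z)\le-g+\sum_{i\ne j}\frac{f_ip_i}{1-p_i}
\le-g+\frac1{1-0.3\delta}\sum_{i=1}^r(\lambda_ig_i+p_ig_i).
\end{equation}
Here we used $f_ip_i=\lambda_ig_i(1+ax_i)=\lambda_ig_i+p_ig_i$.  By (R2),
$\sum\lambda_ig_i\le(1-4\delta)g$.  It remains to bound $\sum p_ig_i$.

We first claim that for every $i$,
\begin{equation}\label{pg}
p_i\le\kappa^{-1/2}\lambda_i^{\,b}(2g)^{1/a}.
\end{equation}
If $ax_i\ge1$, then $f_i\le2g_i\le2g$, and~\eqref{pg} follows from~\eqref{pi}.
If $ax_i<1$, then $ax_i\le2g/f_i$, and hence
$ax_i\le(ax_i)^{1/a}\le(2g/f_i)^{1/a}$.  Therefore
\[p_i\le\lambda_i\left(\frac{2g}{f_i}\right)^{1/a}
=\frac{u_i}\delta\,\lambda_i^{\,b}(2g)^{1/a},\]
which implies~\eqref{pg} because $u_i/\delta\le\kappa^{-1/2}$.

Next we split the indices at $1/g$.  For $i\le1/g$ we use $g_i\le g$, and for
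$i>1/g$ we use $g_i\le f_i$.  By (R1) and
$\sum_{i\le N}i^{-b}\le aN^{1/a}$,
\[\sum_{i=1}^r\lambda_i^{\,b}g_i\le
g\sum_{i\le1/g}\left(\frac\kappa i\right)^b+(\kappa g)^b\sum_{i>1/g}f_i
\le(a+1)(\kappa g)^b\le(a+1)e\kappa g^b.\]
Together with~\eqref{pg} and $a\ge10$, this gives
\[\sum_{i=1}^rp_ig_i\le2^{1/a}e(a+1)\sqrt\kappa\,g
=2^{1/a}e\left(1+\frac1a\right)\delta g\le3.3\delta g.\]
The last sum in~\eqref{change} is therefore at most $(1-0.7\delta)g$, and
$\Phi(z')\le\Phi(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{suff}]
By Lemmas~\ref{safe} and~\ref{easy}, it suffices to restore (P1)--(P3) when the
marked set $U$ contains no singleton.  Each load $z_i$ is a sum of terms, one
for each uncolored vertex of $V_i$.  Let $w_i$ be the sum of the terms for the
vertices in $U$.  Painter chooses $j$ as in Lemma~\ref{balance}, colors
$U\cap V_j$, and retires no class.

Both $\sigma$ and $R$ are unchanged.  Hence unmarked vertices keep their
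heights, and the heights of marked vertices that remain uncolored increase by
$1$.  Since no singleton was marked, (P1) and (P2) still hold.  The new load of
$V_j$ is $z_j-w_j$.  By~\eqref{diff}, always
$\psi_i(h+1)\le(1+\lambda_i)\psi_i(h)$, so for $i\ne j$ the new load of $V_i$ is
at most $z_i+\lambda_iw_i$.  Now (P3) follows from Lemma~\ref{balance} and the
monotonicity of $\Phi$.
\end{proof}

\section{The Choice of Rates}\label{rates}

When $Y=0$, condition (R3) asks for $\lambda_i$ to be about $m_i/s$.  Condition
(R2) then says that the large classes together have slightly fewer than $s$
vertices, which is the source of the constant $2$.  When $y>0$, the extra tokens
allow the $y$ largest classes to use a negligible total rate.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varepsilon=500\sqrt\rho\,\ln(2/\rho)$.  Since $n_y\ge k$, the hypothesis
implies $\varepsilon\le1$.  Hence $\rho\le(500\ln2)^{-2}<10^{-5}$.  Let
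$\kappa=4\rho$, so $\kappa\le e^{-10}$, and define $a$ and $\delta$ as in
Definition~\ref{good}.  Since $10\le a\le\ln(2/\rho)$ and
$\delta=2a\sqrt\rho$,
\begin{equation}\label{small}
8\rho\le\delta\le\varepsilon/250.
\end{equation}

If $y>\rho k$, then the claimed bound exceeds $n$, so we may assume
$y\le\rho k$.  Let $r$ be the number of classes of size at least $2$.  Either
$r\le y$ or $r\le r(m_r-1)\le\rho k$.  In both cases $r\le\rho k$.  The number
$s$ of singleton classes therefore satisfies
$(1-\delta)s\ge(1-2\delta)k\ge k/2$.  For $1\le i\le r$, define
\[\lambda_i=\begin{cases}\kappa/\sqrt{iy}&\text{if }i\le y,\\[2pt]
m_i/((1-\delta)s)&\text{if }i>y,\end{cases}
\qquad\text{and let}\qquad Y=\CL{\frac{2ny}{\kappa^2k}}.\]
Note that $Y\le ny/(\rho^2k)$, with $Y=0$ when $y=0$.  By
Proposition~\ref{suff}, it suffices to show that these rates are good.

Condition (R1) is immediate for $i\le y$.  For $i>y$, we have
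$\lambda_i\le2m_i/k\le4(m_i-1)/k\le\kappa/i$.

For (R2), the rates with $i\le y$ have sum at most $2\kappa$, and
$2\kappa\le\delta$ by~\eqref{small}.  Also by~\eqref{small},
\[\sum_{y<i\le r}m_i\le n_y-k+r\le(1-\varepsilon+\rho)k\le(1-249\delta)k.\]
Hence the rates with $i>y$ have sum at most
$(1-249\delta)/(1-2\delta)$, which is at most $1-5\delta$.

Condition (R3) is immediate for $i>y$.  For $i\le y$, we use $m_i\le n/i$ to
obtain
\[\lambda_i(1+\lambda_i)^Y\ge\lambda_i^2Y\ge\frac{2n}{ik}\ge\frac{2m_i}k
\ge\frac{m_i}{(1-\delta)s}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{threshold} and~\ref{excess}]
Choose $\rho$ with $0<\rho\le\min\{\varepsilon,1\}$ and
$500\sqrt\rho\,\ln(2/\rho)\le\varepsilon$.  Theorem~\ref{main} gives
Corollary~\ref{threshold}(a) when applied with $y=0$, and it gives the upper
bound in Corollary~\ref{excess} when applied with $y=y(2-\varepsilon)$.  For
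Corollary~\ref{threshold}(b), note that $\alpha(G)-1\le\rho k$.  Hence
$n\ge(2+\varepsilon)k$ implies $n>2k+\alpha(G)-2$, and Theorem~\ref{lower}
applies.

For the lower bound in Corollary~\ref{excess}, let $y=\pa(G)-k$.  If
$y\le\varepsilon k$, then Theorem~\ref{lower} yields
$n_{y+1}\le(2+\varepsilon)k$, so $y\ge y(2+\varepsilon)-1$.  Otherwise
$y>\varepsilon k\ge\varepsilon\,y(2+\varepsilon)$.  This argument does not use
the concentration.

Finally, let the concentration be arbitrary.  Take $\rho=10^{-8}$, $c=\rho/2$,
and $y=y(1+c)$.  For $i>2y$,
\[i(m_i-1)\le2(i-y)(m_i-1)\le2(n_y-k)\le\rho k.\]
Also $n_{2y}\le(1+c)k$ and $500\sqrt\rho\,\ln(2/\rho)<0.96$.  Applying
Theorem~\ref{main} with $2y$ in place of $y$ gives
$\pa(G)-k\le2\rho^{-2}(n/k)\,y(1+c)$.
\end{proof}

\end{document}
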